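\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.08in,top=.9in,bottom=.95in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}
\newcommand{\LogCFL}{\mathsf{LogCFL}}
\newcommand{\UAux}{\mathsf{UAuxPDA}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Guess}{\mathrm{Guess}}
\newtheorem*{theorem}{Theorem}
\newtheorem*{claim}{Claim}
\title{A short proof that \(\LogCFL = \UAux\bigl(O(\log n),\poly(n)\bigr)\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We simplify the proof of Pavan and Vinodchandran's theorem that
\(\LogCFL=\UAux(O(\log n),\poly(n))\). Ties between gates are broken by the
hash value \(av+z\) of a gate \(v\), read as a decimal fraction. No
error-correcting code is needed.
\end{abstract}

\section{Introduction}
We give a short proof that \(\LogCFL\) has unambiguous machines. Reinhardt and
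Allender~\cite{RA} showed this with polynomial advice, and van Melkebeek and
Prakriya~\cite{vMP} with \(O(\log^{3/2}n)\) space. Pavan and
Vinodchandran~\cite{PV} obtained the full theorem by adapting Hoza's proof of
\(\mathsf{NL}=\mathsf{UL}\)~\cite{Hoza}. They label the gates with an
asymptotically good logspace-computable code, follow discrete derivatives along
a sequence of bit flips, and invoke the double-counting automata
of~\cite{RA,vMP}.

We replace the code and the sequence of flips by one observation: comparing the
weights with their truncations shows that a seed which causes a tie can be
compressed. We also give every gate a cost, whether it is true or false. A
single sum then drives the automaton, and we describe it in full. The only
results we quote are two classical characterizations of \(\LogCFL\).

\section{Proof}
An automaton is \emph{unambiguous} if it has at most one accepting computation
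on each input.

\begin{theorem}[Pavan and Vinodchandran]
A language is in \(\LogCFL\) if and only if some unambiguous auxiliary pushdown
automaton accepts it using \(O(\log n)\) work space and polynomial time.
\end{theorem}

\begin{proof}
Sudborough~\cite{Sudborough} proved the same statement with
``nondeterministic'' in place of ``unambiguous'', which gives the ``if''
direction. For the converse, Venkateswaran~\cite{Venkateswaran} showed that a
language in \(\LogCFL\) has logspace-uniform circuits with \(N=\poly(n)\) gates
and depth at most \(D=O(\log n)\), in which the leaves are literals or
constants, an AND gate has two children, and an OR gate has any positive number
of children. We may assume that the gates are numbered \(1,\dots,N\), with
children before parents and the output last.\footnote{Use the usual layering.
Make a copy of every gate on each level \(0,\dots,D\), wired to the copies of
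its children one level down. Copies of leaves stay leaves, and the other gates
on level \(0\) become false leaves. Number the copies level by level.}
Fix the input, so that each gate is true or false.

Nonnegative weights \(w(v)\) on the gates determine \emph{costs} \(F(v)\) by
\begin{equation}
 F(v)=w(v)+\frac1{10}\cdot
 \begin{cases}
  0 & \text{if \(v\) is a leaf},\\
  F(x)+F(y) & \text{if \(v\) is the AND of \(x\) and \(y\)},\\
  \min\{F(x): x\text{ a child of }v\} & \text{if \(v\) is an OR gate}.
 \end{cases}
 \label{eq:cost}
\end{equation}
Two distinct gates \emph{tie} if their costs are equal. In the absence of ties,
costs can be computed unambiguously by a one-counter form of Reinhardt and
Allender's inductive counting. Below, to \emph{abort} is to halt and reject.

\begin{claim}
Suppose the weights are decimals with \(O(\log n)\) digits, computable in
logspace. Then an auxiliary pushdown automaton with \(O(\log n)\) work space and
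polynomial time aborts on all computation paths but one. On that path it reports
a tie if there is one, and outputs \(F(N)\) otherwise.
\end{claim}
\begin{proof}[Proof of the claim]
Let \(\Guess(v)\) evaluate \eqref{eq:cost} recursively on the pushdown, except
that at each OR gate it picks one child nondeterministically instead of taking
the minimum. Every run returns at least \(F(v)\), with equality exactly when it
always picks a cheapest child.

The automaton works in stages \(i=1,\dots,N\). It enters stage \(i\) only if
\(F(1),\dots,F(i-1)\) are distinct, and it then holds their sum \(S\), initially
\(0\). To look up \(F(u)\) for some \(u<i\), it runs
\(\Guess(1),\dots,\Guess(i-1)\), keeps the \(u\)th answer and the running total,
and aborts unless the total is \(S\). The total is \(S\) exactly when every
choice was a cheapest child, and these children are unique. So exactly one path
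survives, and it holds \(F(u)\). Using such lookups, the automaton computes
\(F(i)\) from \eqref{eq:cost} and compares it with each earlier cost. It reports
a tie if it finds one, and otherwise adds \(F(i)\) to \(S\). After stage \(N\)
it outputs \(F(N)\).

There are \(O(N^2)\) lookups, and a run of \(\Guess\) makes fewer than
\(2^{D+1}\) calls, so the time is polynomial. A run returns a sum of fewer than
\(2^{D+1}\) weights, each shifted by at most \(D\) decimal places. Hence the
work tape holds a constant number of \(O(\log n)\)-digit numbers.
\end{proof}

\subsection*{Weight function}
Assume \(N\ge2\) and let \(\ell=5\lceil\log_2N\rceil\). Identify
\(\{0,1\}^\ell\) with the field \(\mathbb F_{2^\ell}\), addition being bitwise
XOR, and regard the gate numbers as field elements. (Exhaustive search finds an
irreducible polynomial of degree \(\ell\) in space \(O(\ell)\).) For a
\emph{seed} \((a,z)\in\mathbb F_{2^\ell}^2\), let \(H(v)=av+z\) be the usual
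affine hash~\cite{CW}, and read its bits as decimal digits:
\[
 w(v)=\sum_{j=1}^{\ell}H(v)_j\,10^{-j}+
 \begin{cases}
  10^D & \text{if \(v\) is a false leaf},\\
  0 & \text{otherwise}.
 \end{cases}
\]
There are \(4^\ell=\poly(n)\) seeds. Given the seed, these weights have
\(O(\log n)\) digits and are computable in logspace. Spreading a label over
geometric scales, and letting a gate outweigh its descendants, are ideas
from~\cite{Hoza,PV}. The multiplier \(a\) stands in for their code, much as in
the Wozencraft ensemble.

For every seed,
\begin{equation}
 v\text{ is true}\iff F(v)<1.
 \label{eq:truth}
\end{equation}
Indeed, by induction a true gate costs less than \(0.2+(1+1)/10<1\). A false
gate that is not a leaf costs at least a tenth as much as one of its false
children. At most \(D\) such steps lead to a false leaf, which costs at least
\(10^D\).

\subsection*{Isolation}
It remains to show that some seed gives no tie. We start with a variant of the
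slope bound in~\cite{PV}.

\begin{claim}
If the weight of each gate \(v\) rises by \(r(v)\in[0,\varepsilon]\), then the
cost of each gate \(v\) rises by at least \(r(v)\) and at most
\(r(v)+\varepsilon/4\).
\end{claim}
\begin{proof}[Proof of the claim]
This is clear at a leaf. At any other gate, by induction, the cost of each child
rises by an amount in \([0,5\varepsilon/4]\). The sum or minimum in
\eqref{eq:cost} therefore rises by an amount in \([0,5\varepsilon/2]\), and it
is divided by \(10\).
\end{proof}

\begin{claim}
Two distinct gates \(u,v\) tie for at most \(3^\ell\) of the \(4^\ell\) seeds.
\end{claim}
\begin{proof}[Proof of the claim]
Take a seed \((a,z)\) with \(F(u)=F(v)\). Let \(F_j\) denote the costs after
decimal places \(j,\dots,\ell\) of every weight are erased. Thus \(F_j\) depends
on the seed only through \(a\) and \(z_1,\dots,z_{j-1}\).

Suppose \(H(u)_j=1\) and \(H(v)_j=0\), and restore the erased digits. In units
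of \(10^{-j}\), every weight rises by at most \(2\), that of \(u\) by at least
\(1\), and that of \(v\) by at most \(0.2\). By the previous claim, the cost of
\(u\) rises by at least \(1\) and the cost of \(v\) by at most \(0.2+2/4<1\).
The two costs end up equal, so \(F_j(u)<F_j(v)\). By symmetry,
\begin{equation}
 \text{if \(H(u)_j\ne H(v)_j\), the bit \(1\) belongs to the gate with the
 smaller \(F_j\).}
 \label{eq:forced}
\end{equation}

Now write down \(H(u)\), putting a star wherever it differs from \(H(v)\). This
word in \(\{0,1,*\}^\ell\) determines the seed. The positions of the stars give
\(H(u)+H(v)=a(u+v)\), and hence \(a\). Once \(a\) and \(z_1,\dots,z_{j-1}\) are
known, so is \(F_j\). The bit \(H(u)_j\) is then either written in the word or
given by \eqref{eq:forced}, and \(z_j=H(u)_j\oplus(au)_j\). Since there are
\(3^\ell\) words, the claim follows.
\end{proof}

As \((4/3)^5>4\), we have \(\binom N2 3^\ell<4^\ell\), so some seed gives no
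tie. Run the automaton of the first claim on the seeds in lexicographic order
until it outputs \(F(N)\), and accept if and only if \(F(N)<1\). This takes
polynomial time and \(O(\log n)\) work space. Exactly one computation path does
not abort, and by \eqref{eq:truth} it accepts exactly when the output gate is
true.
\end{proof}

\section*{AI disclosure}
This note was written by Claude, an AI system, starting from~\cite{PV}. What it
attributes to~\cite{Hoza} follows the account in~\cite{PV}.

\begin{thebibliography}{9}
\small
\bibitem{CW}
J.~L. Carter and M.~N. Wegman.
Universal classes of hash functions.
\emph{J. Comput. Syst. Sci.} 18(2):143--154, 1979.

\bibitem{Hoza}
W.~M. Hoza.
Proof of \(\mathsf{NL}=\mathsf{UL}\), 2026. As cited in~\cite{PV}.

\bibitem{vMP}
D.~van Melkebeek and G.~Prakriya.
Derandomizing isolation in space-bounded settings.
\emph{SIAM J. Comput.} 48(3):979--1021, 2019.

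\bibitem{PV}
A.~Pavan and N.~V. Vinodchandran.
\(\LogCFL=\UAux(O(\log n),\poly(n))\).
arXiv:2611.30892, 2026.

\bibitem{RA}
K.~Reinhardt and E.~Allender.
Making nondeterminism unambiguous.
\emph{SIAM J. Comput.} 29(4):1118--1131, 2000.

\bibitem{Sudborough}
I.~H. Sudborough.
On the tape complexity of deterministic context-free languages.
\emph{J. ACM} 25(3):405--414, 1978.

\bibitem{Venkateswaran}
H.~Venkateswaran.
Properties that characterize LOGCFL.
\emph{J. Comput. Syst. Sci.} 43(2):380--404, 1991.
\end{thebibliography}

\end{document}
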